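\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Limitations of Undirected Self-Assembly at Temperature One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a \emph{one-way} tile assembly system at temperature 1 can weakly self-assemble nothing but finite unions of semi-doubly periodic sets, no matter how many terminal assemblies it has. A system is one-way if it grows inside a cone and its paths never retreat by more than a bounded distance. We assume neither directedness nor pumpability. For these systems, this answers the question of Doty, Patitz and Summers whether directedness can be removed from their theorem. Thus races between growing paths, which support probabilistic computation at temperature 1, give a one-way system no guaranteed output beyond periodic patterns. In particular, no such system paints the discrete Sierpinski triangle. The question for systems that are not one-way remains open.
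\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a structure is specified only through the local binding rules of its parts. The standard model is Winfree's abstract Tile Assembly Model \cite{Winf98}, in which square tiles with glues on their sides attach one at a time to a seed. At temperature 2 a tile can be made to wait for two neighbors, and this cooperation suffices to simulate Turing machines. At temperature 1 a single matching glue is always enough. Whether planar systems can compute under this rule is one of the oldest questions about the model.

Doty, Patitz and Summers \cite{DPS09,DPS11} proposed to measure computation by \emph{weak self-assembly}. Some tile types are colored black, and a set $X\subseteq\Z^2$ weakly self-assembles if every terminal assembly has its black tiles exactly on $X$. They called a set \emph{semi-doubly periodic} if it has the form
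\[
\{\,\vec b+n\vec u+m\vec v \mid n,m\in\N\,\},\qquad \vec b,\vec u,\vec v\in\Z^2,
\]
and proved that at temperature 1 the set $X$ is a finite union of such sets, under two hypotheses. The system must be \emph{pumpable}, so that long paths contain indefinitely repeatable segments. It must also be \emph{directed}, so that it has only one terminal assembly. They asked whether each hypothesis can be removed.

The first one can. Durand-Lose, Hoogeboom and Jonoska \cite{DHJ}, and Meunier and Regnault \cite{MR20} using the pumping lemma of Meunier, Regnault and Woods \cite{MRW}, described the terminal assemblies of all directed systems. Ivanov and Regnault \cite{IR} bounded the diameter of the finite ones linearly. These arguments depend on the fact that two paths of a directed system agree wherever they meet, so that one may switch from one path to the other.

In an undirected system the first path to arrive blocks the second, and blocking carries information. Cook, Fu and Schweller \cite{CFS} used it to let each row of a zig-zag read the preceding row, and so to simulate Turing machines with high probability. Blocking also lets $n$ tile types reliably reach distance $\Omega(n\log n)$ in a finite system \cite{MR19}, which is impossible in the directed case \cite{IR}. The existence of infinite tile paths is undecidable in general \cite{AKKRS}. The known limitations of undirected systems concern particular forms of simulation \cite{MW} or individual paths: a long path can be pumped \emph{or blocked} \cite{MRW}. They do not say what is painted after a path has been blocked.

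We remove both hypotheses for \emph{one-way} systems. Informally, such a system grows inside a cone, and none of its paths moves back toward the apex by more than a constant. Paths may still sweep arbitrarily far across the cone, compete for positions, and read what earlier sweeps have left behind, as in a zig-zag computation. Our main theorem states that every set that weakly self-assembles in such a system is a finite union of semi-doubly periodic sets. To our knowledge, no such description of the sets painted by undirected systems of unbounded width has been published. The one-way hypothesis is a real restriction, and we do not settle the question for arbitrary systems.

The proof takes the side of an adversary who chooses the order of growth. Since $X$ is the same in all terminal assemblies, the adversary may build a different one for each direction of the plane. Its main tool is a search through all paths, from right to left, that skips whatever a self-colliding path would enclose. Combs come from \cite{DPS11}. Left and right priority, and cutting the plane along a curve that starts at a visible glue, come from \cite{MW,MRW}. Backjumping is a classical search technique \cite{Gas}, and constructions of ordinal length have been used in self-assembly by Becker, Hader and Patitz \cite{BHP}.

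Section~\ref{sec:model} recalls the model and Section~\ref{sec:defs} introduces our definitions. Section~\ref{sec:main} states the main theorem and outlines its proof. Section~\ref{sec:app} gives applications, and Section~\ref{sec:concl} discusses what remains open. The proofs are in the technical appendix, Section~\ref{sec:appendix}.

\section{The Abstract Tile Assembly Model}\label{sec:model}

A \emph{tile type} is a unit square with a glue on each side. A glue has a label and a nonnegative integer strength. Adjacent tiles \emph{bind} if their abutting glues are equal and have positive strength. An \emph{assembly} is a partial function from $\Z^2$ to a finite set $T$ of tile types. Its \emph{binding graph} joins the positions of tiles that bind.

A temperature 1 \emph{tile assembly system} (TAS) is a triple $\calT=(T,\sigma,1)$, where the \emph{seed} $\sigma$ is a finite assembly with a connected binding graph. An assembly is \emph{producible} if it extends $\sigma$ and has a connected binding graph. A producible assembly is \emph{terminal} if no tile can bind to it at an empty position. Every producible assembly extends to a terminal one. A \emph{producible path} is a sequence of tiles at distinct positions outside $\sigma$, in which the first tile binds to $\sigma$ and every other tile binds to its predecessor.

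A set $X$ \emph{weakly self-assembles} in $\calT$ if there is a set $B\subseteq T$ of \emph{black} tile types such that $\alpha^{-1}(B)=X$ for all terminal assemblies $\alpha$. We use this definition in both directions.

\begin{observation}\label{obs:inv}
If some producible assembly has a black tile at $p$, then $p\in X$. If some terminal assembly has no black tile at $p$, then $p\notin X$.
\end{observation}

\section{One-Way Systems, Traps, and Combs}\label{sec:defs}

\begin{definition}
A TAS is \emph{one-way} if there are a nonzero linear map $g:\Z^2\to\Z$ and a constant $c>0$ such that
\begin{itemize}
\item[(O1)] $g(z')\ge g(z)-c$ whenever $z$ precedes $z'$ on a producible path, and
\item[(O2)] $\|z\|\le c\,(g(z)+c)$ whenever $z$ is occupied in a producible assembly.
\end{itemize}
\end{definition}

For example, a system that stays in the first quadrant satisfies (O2) with $g(x,y)=x+y$. Condition (O1) places no limit on motion along the level lines of $g$.

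In this section and in the appendix, $\calT$ is one-way and weakly self-assembles $X$. We make three normalizations.
\begin{enumerate}
\item After a unimodular change of coordinates, $g$ is a positive multiple of the coordinate $x$. We draw the edges of the original grid as straight segments, which do not cross. After enlarging $c$, (O1) holds for $x$ and every occupied point satisfies $|y|\le c(x+c)$. East means increasing $x$. Only finitely many points west of any vertical line can ever be occupied.
\item We replace $\sigma$ by a finite producible assembly that reaches the least possible value of $x$. This preserves $X$, (O1) and (O2).
\item For each side and each glue on that side to which some tile type can bind, we \emph{designate} one such tile type.
\end{enumerate}

\paragraph{Trees.}
Choose a spanning tree of the binding graph of $\sigma$, root it at a westernmost tile, and attach to the root a half-line running west. This is the \emph{seed tree}. A \emph{port} is a directed grid edge that leaves a tile and is not a tree edge. A \emph{slot} is a port through a glue that has a designated tile type. A slot is \emph{open} if its head is empty, and \emph{blocked} otherwise. To \emph{grow} an open slot is to place the designated tile at its head and make the slot a tree edge. A \emph{tree} is anything obtained from the seed tree by growing finitely or infinitely many slots. Trees are producible, a tree without open slots is terminal, and every tree extends to such a tree.

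Every tree edge and every port is the last edge of a unique route from the far west. If the route to $a$ extends the route to $b$, then $a$ \emph{descends} from $b$. If neither route extends the other, they separate at some vertex, and the one that turns further to the left there lies \emph{to the left} of the other. We use the same words for infinite routes. The ports are thereby ordered as they are met on a clockwise tour around the tree.

The reverse of a blocked slot $e$ is a port, called the \emph{target} of $e$. We call $e$ a \emph{left hit} if its target lies to its left. A left hit \emph{covers} an edge on its route if the target lies to the left of that edge. The Jordan curve theorem gives the following.

\begin{observation}\label{obs:trap}
A blocked slot closes a cycle with the tree, and every port strictly between the slot and its target points into the interior of this cycle.
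\end{observation}

An open slot in this position is \emph{trapped}, and the cycle is its \emph{trap}. Everything that later grows from a trapped slot stays inside the trap.

\paragraph{Walks and rays.}
A \emph{walk} from a tree $S$ is a finite or infinite sequence of slots. The first is a slot of $S$, and each subsequent one is a slot of the tile placed by its predecessor. All are open when their turn comes, except that the last may be blocked. By prefixing the route from the seed, we can regard any walk as a walk from the seed tree. Hence (O1) bounds the distance by which a walk retreats, and $x\to\infty$ along every infinite walk.

A \emph{ray} is an infinite walk whose sequence of directions and tile types is eventually periodic. A \emph{period} of a ray is a vector by which its periodic part repeats. Periods have positive $x$-coordinate, so a ray has a finite \emph{slope}. The \emph{line} of a ray is the two-way infinite extension of its periodic part. A \emph{side walk} is a walk that starts from a slot of the line, with the line as the only obstacle other than the walk itself. A \emph{tooth} of the ray is an infinite, eventually periodic side walk.

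\begin{observation}\label{obs:far}
Far enough along a ray $\rho$, the walks that start from $\rho$, with $\rho$ and the seed as obstacles, are exactly the side walks that start there.
\end{observation}

Indeed, by (O1) such a walk cannot reach the seed, the nonperiodic part of $\rho$, or the part of the line that is missing from $\rho$. In particular, side walks retreat by a bounded distance, and all far translates of a tooth continue $\rho$ to a ray.

For a strip $\Sigma$ of rational slope that contains the seed, let $X_\Sigma$ be the set of points at which some finite producible assembly contained in $\Sigma$ has a black tile. By Observation~\ref{obs:inv}, $X_\Sigma\subseteq X$.

\begin{lemma}\label{lem:strip}
$X_\Sigma$ is a finite union of sets of the form $\{\vec b+n\vec u\mid n\in\N\}$.
\end{lemma}

A ray and a tooth of a different slope generate a \emph{comb}, which determines $X$ in the sector between them.

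\begin{lemma}\label{lem:comb}
Let $\tau$ be a tooth of a ray $\rho$ with a slope different from that of $\rho$. If $\tau_0$ is a translate of $\tau$ far enough along $\rho$, then the part of $X$ between $\rho$ and $\tau_0$, boundary included, is a finite union of semi-doubly periodic sets.
\end{lemma}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\calT=(T,\sigma,1)$ be a one-way TAS, directed or not. Every set that weakly self-assembles in $\calT$ is a finite union of semi-doubly periodic sets.
\end{theorem}

The proof is in the appendix, and its idea is as follows. By compactness it suffices to understand $X$ in a thin sector around each slope $s$. Suppose for simplicity that no ray has slope $s$. If a comb covers the sector, Lemma~\ref{lem:comb} applies. Otherwise we build a terminal assembly that has only finitely many tiles in the sector.

We first search all walks from right to left without growing anything. When a walk collides with its own left side, the search skips the branches that the collision encloses. We then grow the searched walks in the opposite order, from left to right. A walk may now be stopped early by a walk that was grown before it. But that obstacle lies to its left, so the new collision encloses the skipped branches just as well.

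The search may run into an infinite branch, and the central lemma says that this branch is always periodic. The difficulty is that a walk can read its own past by colliding with it on the right. We therefore allow the search to skip a branch only if the colliding walk stays above a certain curve. What the search does above that curve then depends on a finite amount of information, and the pigeonhole principle applies.

A periodic branch of slope less than $s$ has no teeth of slope greater than $s$, since we assumed that no comb covers the sector. The search can therefore discard it and continue, transfinitely if necessary. This produces a barrier above the sector. A second search, in mirror image, produces a barrier below it, and nothing can grow far into the space between them.

\section{An Application to Discrete Self-Similar Fractals}\label{sec:app}

The discrete Sierpinski triangle is the set $\mathbf S$ of pairs $(x,y)\in\N^2$ whose binary expansions have no $1$ in a common position. It weakly self-assembles in the first quadrant at temperature 2 \cite{Winf98}.

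\begin{corollary}
$\mathbf S$ does not weakly self-assemble in any one-way TAS at temperature 1.
\end{corollary}

\begin{proof}
The square $[0,2^k)^2$ contains $3^k$ points of $\mathbf S$, so $\mathbf S$ contains no semi-doubly periodic set with linearly independent periods. Every other semi-doubly periodic set lies on a straight line. Finitely many lines cannot cover $\mathbf S$, because each of its infinitely many rows is infinite. Now apply Theorem~\ref{thm:main}.
\end{proof}

At temperature 2, the set $A\times\{0\}$ weakly self-assembles for every decidable $A\subseteq\N$ \cite{PS}. By Theorem~\ref{thm:main}, a one-way system at temperature 1 can paint this set only if $A$ is eventually periodic.

\section{Conclusion}\label{sec:concl}

A one-way system at temperature 1 can guarantee only periodic output, whatever happens in its individual terminal assemblies. Theorem~\ref{thm:main} does not subsume the results on directed systems, which need not be one-way. We expect a common generalization, as suggested in \cite{DPS11}.

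\begin{conjecture}
Every set that weakly self-assembles at temperature 1 in the plane is a finite union of semi-doubly periodic sets.
\end{conjecture}

Our proof uses (O2) to exclude spirals and to send every infinite walk east. It uses (O1) to ensure that a walk leaving a periodic path cannot return to the place where the periodicity began. We do not know how to control such long returns, even inside a quadrant. We also do not know whether every one-way system has a single terminal assembly in which the positions of each tile type form a finite union of semi-doubly periodic sets. Our proof builds a separate assembly for each direction.

\begin{thebibliography}{99}
\bibitem{AKKRS} L. Adleman, J. Kari, L. Kari, D. Reishus and P. Sos\'ik, \emph{The undecidability of the infinite ribbon problem: implications for computing by self-assembly}, SIAM Journal on Computing 38 (2009).
\bibitem{BHP} F. Becker, D. Hader and M. J. Patitz, \emph{Strict self-assembly of discrete self-similar fractals in the abstract tile assembly model}, SODA 2025. arXiv:2406.19595.
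\bibitem{Buchi} J. R. B\"uchi, \emph{Weak second-order arithmetic and finite automata}, Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik 6 (1960), 66--92.
\bibitem{CFS} M. Cook, Y. Fu and R. T. Schweller, \emph{Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D}, SODA 2011. arXiv:0912.0027.
\bibitem{DPS09} D. Doty, M. J. Patitz and S. M. Summers, \emph{Limitations of self-assembly at temperature one (extended abstract)}, EPTCS 1 (2009). arXiv:0906.3251.
\bibitem{DPS11} D. Doty, M. J. Patitz and S. M. Summers, \emph{Limitations of self-assembly at temperature 1}, Theoretical Computer Science 412 (2011). arXiv:0903.1857.
\bibitem{DHJ} J. Durand-Lose, H. J. Hoogeboom and N. Jonoska, \emph{Deterministic 2-dimensional temperature-1 tile assembly systems cannot compute}, arXiv:1901.08575.
\bibitem{Gas} J. Gaschnig, \emph{Performance measurement and analysis of certain search algorithms}, Ph.D. thesis, Carnegie Mellon University, 1979.
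\bibitem{IR} S. Ivanov and D. Regnault, \emph{A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system}, arXiv:2405.18630.
\bibitem{MR19} P.-\'E. Meunier and D. Regnault, \emph{Non-cooperatively assembling large structures: a 2D pumping lemma cannot be as powerful as its 1D counterpart}, arXiv:1902.02253.
\bibitem{MR20} P.-\'E. Meunier and D. Regnault, \emph{On the directed tile assembly systems at temperature 1}, arXiv:2011.09675.
\bibitem{MRW} P.-\'E. Meunier, D. Regnault and D. Woods, \emph{The program-size complexity of self-assembled paths}, STOC 2020. arXiv:2002.04012.
\bibitem{MW} P.-\'E. Meunier and D. Woods, \emph{The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation}, STOC 2017. arXiv:1702.00353.
\bibitem{PS} M. J. Patitz and S. M. Summers, \emph{Self-assembly of decidable sets}, Unconventional Computation, 2008.
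\bibitem{Winf98} E. Winfree, \emph{Algorithmic self-assembly of DNA}, Ph.D. thesis, California Institute of Technology, 1998.
\end{thebibliography}

\section{Technical Appendix}\label{sec:appendix}

Every statement below has a mirror image, obtained by reflecting in the $x$-axis and exchanging left with right.

\subsection{Strips and combs}

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
The points of $\Sigma$ that can be occupied lie in a half-strip. Cut it into consecutive translates $B_0,B_1,\dots$ of a finite block. A finite assembly in the half-strip is described by finitely many finite subsets of $\N$, one for each point of the block and each tile type. In the weak monadic second-order logic of $(\N,<)$ one can state that such an assembly extends $\sigma$, has a connected binding graph, and has a black tile at a given point of $B_n$. By B\"uchi's theorem \cite{Buchi}, every subset of $\N$ definable in this logic is eventually periodic.
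\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
The tooth stays within a bounded distance of a half-line that is not parallel to $\rho$. So $\rho$ has a period $V$ for which the translates $\tau_k=\tau_0+kV$, $k\ge0$, are pairwise disjoint. By Observation~\ref{obs:far}, they form a tree with $\rho$. They cut the region between $\rho$ and $\tau_0$ into closed regions $G_k=G_0+kV$, where $G_k$ lies between $\tau_k$ and $\tau_{k+1}$.

Extend this tree to a terminal one. Each tile in $G_k$ lies on the boundary of $G_k$ or is reached from the boundary by a walk inside $G_k$. That walk can be copied into any $G_l$. Observation~\ref{obs:inv} therefore gives $X\cap G_k=(X\cap G_0)+kV$. The same walks show that $X\cap G_0=X_\Sigma\cap G_0$ for a sufficiently wide strip $\Sigma$ parallel to $\tau$. Both $X_\Sigma$ and $G_0\cap\Z^2$ are eventually periodic along this strip. Hence $X\cap G_0$ is a finite union of sets $\{\vec b+n\vec u\mid n\in\N\}$, and we add the multiples of $V$ to each.
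\end{proof}

\subsection{The search}

A \emph{channel} is a tree $S$ together with a set of its slots, called \emph{entries}, of the following form.
\begin{itemize}
\item $S$ is the union of a finite subtree $S_0$ containing the seed, a \emph{left wall} $L$, and a \emph{right wall} $R$. Either wall may be absent.
\item $L$ is a ray. $R$ consists of a final segment of a ray and tiles descending from it, and $R=\bigcup_{k\ge0}(R_0+kV_R)$ for a finite set $R_0$ and a period $V_R$ of that ray.
\item Every entry lies to the right of $L$ and to the left of $R$. All but finitely many entries are slots of $L$.
\end{itemize}
The entries can thus be listed from right to left. The \emph{nodes} of the channel are the finite walks from $S$ that begin with an entry. They form a forest, and we often identify a node with its last edge.

\paragraph{Curtains and gates.}
Define the \emph{level} of a point by $f(x,y)=qy-px$, with integers $p$ and $q>0$. If $R$ is present, $p/q$ is its slope. Otherwise $p/q<-c$. In both cases $f$ is bounded below on each infinite walk from an entry: in the first because the walk stays to the left of $R$, and in the second by (O2).

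The \emph{curtain} of a lattice point $z$ is the curve given by
\[
x=x(z)+t,\qquad f=f(z)-\frac{t}{1+t}\qquad(t>0).
\]
Curtains of distinct lattice points are disjoint translates of one another, and they contain no lattice points. The curtain of a directed edge is the curtain of its tail.

Along a walk $e_1e_2\dots$ we define \emph{gates} inductively. A gate is \emph{breached} once the walk goes on to meet its curtain. The \emph{predecessor} of $e_i$ is the last gate before $e_i$ that is not breached by $e_1\dots e_{i-1}$, if there is one. The edge $e_i$ is a gate if
\begin{itemize}
\item[(G1)] turning clockwise around its tail from the incoming edge, one meets $e_i$ before its curtain, and
\item[(G2)] its curtain misses $e_j,\dots,e_i$, where $e_j$ is its predecessor, or $j=1$ if it has none.
\end{itemize}
As long as a gate $u$ is unbreached, the predecessors of later edges are at or after $u$. So whether these edges are gates depends only on the part of the walk that begins with $u$.

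\paragraph{Lassos and anchors.}
Let $(z_i)_{i\in\Z}$ be the vertices of the line of a ray. A \emph{lasso} is a side walk that leaves the line to the left at some $z_m$ and whose last slot is blocked by some $z_h$ with $h<m$. Its \emph{span} is $m-h$. Side walks retreat by a bounded distance, so spans are bounded.

An edge of the ray is an \emph{anchor} if the ray is periodic from that edge on, and either the line has no lasso or the tail of the edge is the vertex $z_h$ of a lasso of maximum span. Every ray has anchors. Whether an edge is an anchor depends only on the part of the ray that begins with that edge.

\paragraph{The rules.}
A search is either \emph{plain} or has a real \emph{threshold} $s$. It runs through ordinal stages and \emph{marks} one node at each stage. Marks are never removed. A node is \emph{closed} if it or one of its ancestors is marked. The search ends if all entries are closed. Otherwise the \emph{current branch} starts with the rightmost entry that is not closed, and continues with the rightmost child that is not closed for as long as there is one. Thus every node that branches off to the right of the current branch is already marked.
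\begin{itemize}
\item[(S1)] Suppose the current branch is finite. If it ends in a left hit that covers one of its unbreached gates, mark the first such gate. Otherwise mark its last node.
\item[(S2)] Suppose the current branch is infinite. If the search has threshold $s$ and the branch is a ray of slope less than $s$, mark its first unbreached gate that is at or after its first anchor. Otherwise stop.
\end{itemize}
The gate required in (S2) exists by Lemma~\ref{lem:clear} below. Each stage marks a new node and there are countably many nodes, so every search ends or stops.

\subsection{Infinite branches are periodic}

Let $P$ be an infinite walk from an entry, and let $\widehat P$ be its whole route from the far west, viewed as a curve. An edge of $P$ is \emph{clear} if its tail lies east of $S_0$ and its curtain misses $\widehat P$ and lies on the right side of $\widehat P$. A clear edge satisfies (G1) and (G2), and $P$ never breaches it.

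\begin{lemma}\label{lem:clear}
$P$ has infinitely many clear edges.
\end{lemma}

\begin{proof}
Start far to the east, and follow the lowest edge of $\widehat P$ eastward. Since edges do not cross, it remains lowest until it ends or a vertex appears below it. This gives a vertex $z'$ that is the lowest point of $\widehat P$ on its vertical line.

Now minimize $f$ over the part of $\widehat P$ with $x\ge x(z')$. The levels of vertices are integers and are bounded below, and $z'$ is lowest on the bounding line. So the minimum is attained at a vertex $z$. Every point of the curtain of $z$ is lower than all points of $\widehat P$ on the same vertical line. Hence the edge of $P$ leaving $z$ is clear.
\end{proof}

\begin{lemma}\label{lem:curtain}
Let $u$ be a clear edge of $P$ with tail $z$, and let $Q$ be any node or infinite walk through $u$.
\begin{itemize}
\item[(a)] Suppose $Q$ does not meet the curtain of $u$ and ends in a blocked slot. If the blocking tile is not at $z$, not in $R$, and not placed by $u$ or a later edge of $Q$, then this slot is a left hit that covers $u$.
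\item[(b)] Suppose $w$ is a gate of $Q$ after $u$, and $Q$ does not meet the curtain of $u$ before $w$. If $Q$ meets that curtain afterwards, then it meets the curtain of $w$ first.
\end{itemize}
\end{lemma}

\begin{proof}
The part of $\widehat P$ up to $z$, followed by the curtain of $u$, is a simple curve $C$ that divides the plane. The edge $u$ starts on its left side.

(a) From $u$ on, $Q$ stays on the left side of $C$. Consider a port to the right of $u$ that is neither at $z$ nor in $R$. It either leaves the route to $z$ on the right, or belongs to a part of $S_0$ attached on the right of this route. Since $S_0$ lies west of $z$, it misses the curtain, so in both cases the port starts on the right side of $C$. Such a port cannot be the target. The target does not descend from $u$, so it lies to the left of $u$.

(b) Following predecessors back from $w$ gives gates $u=w_0,w_1,\dots,w_r=w$. Let $\Omega_0$ be the right side of $C$. For $i\ge1$, the curtains of $w_{i-1}$ and $w_i$, together with the part of $Q$ between their tails, form a simple curve. This uses (G2) and the fact that $w_{i-1}$ is unbreached when $w_i$ begins. Let $\Omega_i$ be the side of this curve that lies to the right of $Q$.

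By (G1), the edge $w_i$ starts outside $\Omega_i$. Also by (G1), for $i<r$ the curtain of $w_i$ has $\Omega_i$ on one side and $\Omega_{i+1}$ on the other. Once $w_i$ has begun, $Q$ can enter $\Omega_i$ only through a curtain on its boundary.

Consider the first time that $Q$ meets the curtain of one of the gates $w_i$ that it has already reached, and let $w_j$ be the last gate of the chain reached by then. Until this time $Q$ has not entered $\Omega_0,\dots,\Omega_j$ after the corresponding gates. The curtains of $w_0,\dots,w_{j-1}$ have these regions on both sides, so the curtain met is that of $w_j$. For $j<r$, the gate $w_j$ is not breached before $w_{j+1}$ begins. Hence $j=r$.
\end{proof}

\begin{lemma}\label{lem:periodic}
In every search in every channel, each infinite current branch is a ray.
\end{lemma}

\begin{proof}
Suppose the current branch $P$ at stage $\alpha$ is infinite. We use only clear edges $u$ of $P$ that lie so far east that, by (O1), walks through $u$ cannot reach the beginning of $R$.

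\emph{Types.} Let $z$ be the tail of $u$. The \emph{type} of $u$ consists of the direction of the edge entering $z$, the direction of $u$, and the tile type placed by $u$. If some point of $R$ has level greater than $f(z)-1$, the type also includes the class of $z$ modulo $V_R$. Since $f$ is bounded below on $P$ and $f(V_R)=0$, there are finitely many types.

If $R$ has no such point, it misses the curtain of $u$ and lies on the right side of the curve $C$ of Lemma~\ref{lem:curtain}. A walk through $u$ then cannot reach $R$ without meeting the curtain.

Describe a continuation of $u$ by its word of directions. It follows that, for clear edges $u$ and $u'$ of the same type, a word that avoids the curtain is blocked by $R$, by the tail $z$, or by its own tiles after $u$ exactly when the same happens after $u'$.

\emph{Records.} Let $N_u$ be the set of proper descendants of $u$ that meet the curtain of $u$ at most in their last edge. Call such a node an \emph{exit} if its last edge does meet the curtain. The \emph{record} of $u$ is the well-ordered sequence of the nodes of $N_u$ that are marked before stage $\alpha$, in the order of marking, each written as a word. Note that $u$ is not closed at any stage up to $\alpha$.

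We claim that if $u$ and $u'$ have the same type, then one record is an initial segment of the other, and that if the records have equal length, then $P$ spells the same word after $u$ as after $u'$.

We use transfinite induction. Suppose that both records have length at least $\gamma$ and agree before position $\gamma$. Let $\beta$ be the stage at which the node in position $\gamma$ of the record of $u$ is marked, or $\beta=\alpha$ if the record has length $\gamma$. Define $\beta'$ likewise for $u'$. The current branches $Q$ and $Q'$ at these two stages pass through $u$ and $u'$, respectively. We follow them simultaneously until they end or reach an exit.

At each step the available slots are the same, and a child is closed exactly when it occurs before position $\gamma$ in the record. So both branches choose the same direction. Suppose the chosen slot is not an exit, and is blocked in $Q$ by something other than $R$, the tail of $u$, or a tile placed from $u$ on. By Lemma~\ref{lem:curtain}(a), $Q$ then ends in a left hit covering the unbreached gate $u$. Rule (S1) closes $u$, which is impossible. The same holds for $Q'$. Any other obstruction occurs in both branches. Thus two cases remain.

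\begin{itemize}
\item \emph{Both branches reach an exit, by the same word.} Since $P$ has no exit, $\beta,\beta'<\alpha$. The node marked at stage $\beta$ lies in $N_u$ and on $Q$, and it is an unbreached gate or the last node of $Q$. By Lemma~\ref{lem:curtain}(b), $Q$ breaches every gate strictly between $u$ and the exit. So the marked node is the exit, and likewise at stage $\beta'$.

\item \emph{The branches spell the same word in full, without an exit.} If $\beta=\beta'=\alpha$, this is the second part of the claim. If exactly one of the stages is $\alpha$, one record has ended and there is nothing more to prove. Suppose both are less than $\alpha$. Neither stage closes $u$ or $u'$. So in (S1) a left hit, if there is one, has its target on a tile placed from $u$ on, and in (S2) the first anchor comes after $u$. The same holds for $u'$. The later gates, their breaches, the edges covered, the slope and the anchors all depend only on the common word. Hence the two stages mark corresponding nodes.
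\end{itemize}
This proves the claim.

Finally, if $u'$ comes after $u$ on $P$, then $N_{u'}\subseteq N_u$ by Lemma~\ref{lem:curtain}(b). So the record of $u'$ lists a subsequence of the nodes in the record of $u$. The lengths of the records thus form a nonincreasing sequence of ordinals, which is eventually constant. By Lemma~\ref{lem:clear}, two distinct clear edges have the same type and records of the same length. Then $P$ spells the same word after both, so it is eventually periodic.
\end{proof}

\subsection{From marks to tiles}

Let $D$ be a ray in a tree. An open slot to the left of $D$ is \emph{safe} if every infinite walk through it that avoids $D$ is, from the point where its route leaves $D$, a side walk of the line of $D$. Thus any ray through a safe slot that avoids $D$ yields a tooth of $D$.

\begin{lemma}\label{lem:realize}
Let $v$ be a marked node of a search in a channel with tree $S$. Let $A$ be a tree that contains $S$ and the edges preceding $v$, and all of whose other edges lie to the left of $v$. Then $A$ can be extended by growing $v$ and its descendants so that one of the following holds.
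\begin{itemize}
\item[(F)] Finitely many tiles are added, and all open slots among $v$ and its descendants are trapped.
\item[(D)] The search has a threshold $s$. Finitely many tiles and a ray $D$ of slope less than $s$ are added, and every open slot that descends from $v$ and lies to the left of $D$ is trapped or safe.
\end{itemize}
For a plain search, the extension is made by a procedure that inspects only nodes in a finite set depending on $v$.
\end{lemma}

\begin{proof}
We use induction on the stage at which $v$ is marked. Let $P$ be the current branch at that stage. If $v$ is blocked in $A$, there is nothing to do.

Suppose first that $v$ was marked by the last clause of (S1). Then all its children were marked earlier. Grow $v$ and apply the induction hypothesis to its children from left to right, stopping if (D) occurs. Each child satisfies the hypothesis of the lemma when its turn comes.

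Otherwise $v$ was marked because of a left hit or a ray. Grow $P$ from $v$ on, as far as possible. Suppose some edge of $P$ is blocked. Either it is the final left hit of $P$, which covers $v$, or it is blocked by a tile that belongs neither to $S$ nor to $P$. In both cases its target lies to the left of $v$. By Observation~\ref{obs:trap}, all open slots that descend from $v$ and leave the grown part of $P$ to the left are trapped. The finitely many slots that leave it to the right were marked earlier. Treat them from left to right by induction, again stopping if (D) occurs.

The remaining case is that $P$ is a ray of slope less than $s$ and is grown entirely. Put $D=P$. Number the vertices of its line so that the first anchor leaves $z_h$. Then $D$ contains all $z_i$ with $i\ge h$, and the head of $v$ is some $z_i$ with $i>h$. Choose a lasso of maximum span from some $z_m$ to $z_h$, or put $m=h$ if there is no lasso.

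Consider a walk that leaves $D$ to the left at $z_{m'}$, where $m'\ge m$ and $m'>h$, and avoids $D$. If it met the line, its first meeting would be at a vertex before $z_h$. That would give a lasso of span greater than $m-h$, which is impossible. So all open slots on such walks are safe.

If $i>m$, this proves (D). If $i\le m$, also grow the chosen lasso until it is blocked. It stays to the left of $D$, and the blocking tile is not placed by $v$ or a descendant of $v$. So its target lies to the left of $v$. Every open slot that descends from $v$ and lies to the left of this blocked slot is now trapped. All other open slots that descend from $v$ and lie to the left of $D$ come from vertices $z_{m'}$ with $m'\ge m$, and are safe.

In a plain search only finite branches cause marks, so the last assertion follows by the same induction.
\end{proof}

The next lemma closes off one side of a ray, possibly after passing to one of its teeth.

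\begin{lemma}\label{lem:seal}
For every ray $\rho$ there are a vertex $z$ of $\rho$, a ray $\rho^*$, and a tree containing both rays, with the following properties.
\begin{itemize}
\item[(a)] Either $\rho^*=\rho$, or $\rho^*$ leaves $\rho$ to the right along a tooth, at or after $z$.
\item[(b)] All tiles outside $\rho$ and the seed are reached through right slots of $\rho$ at or after $z$. All but finitely many of them form a set $\bigcup_{k\ge0}(F+kV)$, where $F$ is finite and $V$ is a period of $\rho^*$.
\item[(c)] Every open slot to the right of $\rho^*$ whose route leaves $\rho$ at or after $z$ is trapped, and these traps have bounded size.
\end{itemize}
The same holds after $z$ and the tiles outside $\rho$ and the seed are translated by any period of $\rho$.
\end{lemma}

\begin{proof}
Choose $z$ as in Observation~\ref{obs:far}. Consider the channel formed by the seed and the left wall $\rho$, with no right wall, whose entries are the right slots of $\rho$ at or after $z$. Run a plain search. If it stops, let $\rho^*$ be its current branch, which is a ray by Lemma~\ref{lem:periodic}. If it closes all entries, let $\rho^*=\rho$. Grow $\rho^*$. The right slots of $\rho^*$ whose routes leave $\rho$ at or after $z$ are all marked.

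Starting far along $\rho^*$, group these slots into consecutive blocks $0,1,2,\dots$, one for each repetition of a fixed period. Apply the procedures of Lemma~\ref{lem:realize} to block $0$, from left to right. As $\rho^*$ is present, they grow only side walks on the right of $\rho^*$. These can be obstructed only by $\rho^*$, by themselves, or by tiles grown earlier from slots to their left. By Observation~\ref{obs:far}, the translated procedures therefore work for every block, whatever has been grown from later blocks. We use these translates for all blocks.

Up to translation, the tiles grown from a block form a subset of a fixed finite set. Hence there is an $r$ such that the outcome for block $k$ is a fixed function of the outcomes for blocks $k+1,\dots,k+r$. Start with $r$ empty outcomes and iterate this function, moving west. The $r$-tuples of outcomes eventually enter a cycle. Repeating that cycle assigns outcomes to all blocks $k\ge0$, periodically in $k$, so that each is the outcome produced by the procedure given the later ones. Together they form a tree. All open slots coming from these blocks are trapped, and each trap involves only boundedly many consecutive blocks.

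Finitely many marked slots before block $0$ remain. Treat them from left to right by Lemma~\ref{lem:realize}. This gives (a)--(c). Everything we have grown consists of side walks of $\rho$, so the last assertion follows from Observation~\ref{obs:far}.
\end{proof}

\subsection{Proof of the main theorem}

Call a subset of $X$ \emph{tame} if it is contained in a subset of $X$ that is a finite union of semi-doubly periodic sets. Finite subsets of $X$ are tame, and so are finite unions of tame sets. We must show that $X$ is tame.

\begin{lemma}\label{lem:sector}
For every real $s$ there is an $\varepsilon>0$ such that $\{(x,y)\in X\mid x>0,\ |y/x-s|<\varepsilon\}$ is tame.
\end{lemma}

\begin{proof}
We distinguish two cases. In \emph{Case I}, no ray has slope $s$. In \emph{Case II}, we fix a ray $W$ of slope $s$. In Case II it suffices to treat the points on $W$ or to its right, since the mirror image of the argument treats the others. We then consider only $W$ and the rays that lie to its right and avoid it after separating from it.

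Call a ray or a tooth \emph{upper} if its slope is at least $s$, and \emph{lower} otherwise. The upper rays under consideration have slope greater than $s$ in Case I, and slope exactly $s$ in Case II.

\emph{Step 0: combs.} Suppose that a ray $\rho$ under consideration has a tooth $\tau$ of the other kind. If the upper of the two has slope greater than $s$, then the region in Lemma~\ref{lem:comb} contains all but finitely many lattice points of a sector around $s$, and we are done.

Otherwise we are in Case II, and the upper of the two is parallel to $W$. Far translates $\tau_0$ of $\tau$ avoid $W$. Indeed, if $\rho$ is upper they lie to its right, and if $\rho$ is lower then translation along $\rho$ moves them away from $W$. So $W$, $\rho$ and $\tau_0$ form a tree. The region between $W$ and the upper of $\rho,\tau_0$ lies in a strip. In a terminal extension of this tree, its tiles are joined to the seed within a fixed wider strip $\Sigma$. So its points of $X$ belong to $X_\Sigma$. Lemmas~\ref{lem:strip} and~\ref{lem:comb} now cover the required part of a sector.

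From now on we assume:
\begin{equation}\tag{$*$}
\text{no ray under consideration has a tooth of the other kind.}
\end{equation}

\emph{Step 1: the upper barrier.} In Case I, take the channel whose tree is the seed tree and whose entries are all its slots. In Case II, add $W$ as a left wall and take as entries all slots to the right of $W$. Run the search with threshold $s$. By Lemma~\ref{lem:periodic}, it either stops at an upper ray $U$ or marks all entries. In the latter event put $U=W$ in Case II, and say that $U$ is absent in Case I.

If $U$ is present, grow it, together with $W$ in Case II. Apply Lemma~\ref{lem:seal} to $U$, with $z$ far along $U$, and grow the resulting tiles. They lie to the right of $U$, so they avoid $W$. The resulting ray $U^*$ is upper by $(*)$.

The slots to the right of $U$ that have not yet been treated are finite in number, and all were marked by the search with threshold $s$. If $U$ is absent, the same is true of all the entries. Treat these slots from left to right by Lemma~\ref{lem:realize}, and stop if outcome (D) occurs. There are two possibilities.
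\begin{itemize}
\item Outcome (D) never occurs, and every open slot to the right of $U^*$ is trapped.
\item We obtain a lower ray $D$, and every open slot between $U^*$ and $D$ is trapped or safe.
\end{itemize}
Here and below, an absent ray imposes no restriction on the region in question.

\emph{Step 2: the lower barrier.} If $D$ was obtained, form the mirror image of a channel as follows. Its tree is the tree built so far, without the parts of $W$ and $U$ that lie to the left of $U^*$. No walk between $U^*$ and $D$ can reach those parts. The ray $D$ plays the role of $L$. A final segment of $U^*$, with the periodic set of tiles attached to it, plays the role of $R$. The rest of the tree is finite. The entries are the untrapped open slots between $U^*$ and $D$, all of which are safe.

Run the mirror image of a plain search. If it stops, let $D'$ be its current branch, which is a ray by Lemma~\ref{lem:periodic}. This ray passes through a safe slot, so it yields a tooth of $D$, and it is lower by $(*)$. If the search marks all entries, put $D'=D$. Grow $D'$.

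Apply the mirror image of Lemma~\ref{lem:seal} to $D'$. The resulting ray $D^*$ is lower by $(*)$. The new tiles lie below some straight line of slope $s$, and translating them along $D'$ lowers that line without bound. On the other hand, $U^*$ and the tiles attached to it lie above a fixed straight line of slope $s$. So a far translate of the new tiles avoids $U^*$ and its attachments, as well as the finite part of the tree. It also avoids $D$, because it lies to the left of $D'$. Grow this translate, and let $D^*$ denote its ray.

Only finitely many untreated slots now remain between $U^*$ and $D^*$. They branch off to the left of $D'$ or are entries to its left, so the plain search marked all of them. Treat them from right to left by the mirror image of Lemma~\ref{lem:realize}. Only outcome (F) can occur. If $D$ was not obtained in Step 1, say that $D^*$ is absent.

\emph{Step 3: the sector.} Every open slot between $U^*$ and $D^*$ is now trapped. Apart from finitely many, the tiles and traps in this region belong to the periodic families along $U^*$ and $D^*$, whose traps have bounded size. Extend the tree to a terminal one. Growth from outside the region cannot cross $U^*$ or $D^*$. Hence all but finitely many of the tiles between them are joined to $U^*$ or to $D^*$ by tree paths of bounded length.

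In Case I, the slope of $D^*$ is less than $s$ and the slope of $U^*$ is greater than $s$. So a sufficiently thin sector around $s$ contains only finitely many tiles, and by Observation~\ref{obs:inv} only finitely many points of $X$.

In Case II, $U^*$ is parallel to $W$. Consider the tiles of a sufficiently thin sector that lie on $W$ or to its right. All but finitely many of them lie between $W$ and $U^*$, boundary included, or are joined to $U^*$ by a path of bounded length. These are joined to the seed inside a fixed strip $\Sigma$ of slope $s$. So the corresponding points of $X$ belong to $X_\Sigma$, which is tame by Lemma~\ref{lem:strip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (O2), all but finitely many points of $X$ satisfy $x>0$ and $|y/x|\le c+1$. Finitely many of the open intervals given by Lemma~\ref{lem:sector} cover $[-c-1,c+1]$. Hence $X$ is tame, which means that it is a finite union of semi-doubly periodic sets. This property is unaffected by undoing the unimodular change of coordinates.
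\end{proof}

\end{document}
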